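\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}{Definition}[section]
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\bm}{{\bf m}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bX}{{\bf X}}
\newcommand{\re}{{\rm Re}\,}
\title{\bf The Bethe Ansatz and the Integrals of Motion for\\
the Quantum Kadomtsev--Petviashvili Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We diagonalize the Hamiltonian of the quantum Kadomtsev--Petviashvili
equation on a cylinder. We prove that the Bethe Ansatz is consistent for
every total mass, as conjectured by K.Kozlowski, E.Sklyanin and
A.Torrielli \cite{KST}, who checked it up to mass $8$. We also prove that
the Bethe wave functions are orthogonal and complete, and we obtain
commuting local integrals of motion with simple joint spectrum.
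\end{abstract}

\section{Introduction}

The aim of this paper is to solve the quantum Kadomtsev--Petviashvili (KP)
equation, an interacting field theory in $2+1$ dimensions.
We begin with the classical equation
\begin{equation}
(\phi_t+2\beta\phi\phi_x-\gamma\phi_{xxx})_x+\phi_{yy}=0,
\qquad x\in{\mathbb R}/2\pi{\mathbb Z},\quad y\in{\mathbb R}.
\end{equation}
The two signs of $\gamma$ give KP-I and KP-II. The Hamiltonian is
\begin{equation}
H^{(cl)}=\int dy\int\frac{dx}{2\pi}\left(\frac12(\partial_x^{-1}\phi_y)^2
+\frac\beta3\phi^3+\frac\gamma2\phi_x^2\right).
\end{equation}

K.Kozlowski, E.Sklyanin and A.Torrielli \cite{KST} quantized this system
canonically. The Fourier modes of $\phi$ in $x$ become bosons on the
$y$-line with masses $m=1,2,\dots$. The bosons split and merge, and their
total mass $M$ is conserved. In the Bethe Ansatz of \cite{KST}, a particle
of mass $m$ carries $m$ out of $M$ rapidities. The amplitudes must satisfy
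an overdetermined system, since a particle of mass $m$ is formed from $j$
and $m-j$ for every $j$. Its consistency was verified in \cite{KST} for
$M\leq8$ and conjectured for all $M$. To our knowledge the conjecture has
remained open, and so has the completeness of the wave functions. Unlike
for the Bose gas of E.Lieb and W.Liniger \cite{LL}, a two-body computation
does not suffice, because every $M$ brings new conditions.

Our method comes from B.Feigin, T.Kojima, J.Shiraishi and H.Watanabe
\cite{FKSW}. They proved that certain integrals of deformed Virasoro
currents commute, without using the Yang--Baxter equation. They reduced
the claim to the commutativity of a subalgebra of the Feigin--Odesskii
algebra \cite{FO}. This is an identity for a sum over subsets, which they
proved by induction on residues. We show that the rational limit of their
identity is exactly the continuity of the KP wave function when two
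particles cross. The same induction gives two further identities. One is
the jump condition for the derivative. The other is a bilinear form of the
KP equation inside the Feigin--Odesskii algebra. Together they prove the
conjecture (Theorem \ref{thm:bethe}). We then prove the Plancherel theorem
with all bound states included (Theorem \ref{thm:unitary}), and construct
the integrals of motion (Theorem \ref{thm:IM}).

Several ingredients have earlier sources. The subset identity of
\cite{FKSW} goes back to S.Ruijsenaars \cite{Ru}, and the commutative
subalgebra was studied further in \cite{FHHSY}. The rational algebra used
here is closely related to the affine Yangian of ${\mathfrak{gl}}_1$
\cite{SV,Ts}. In that setting (\ref{R1}) is known, and (\ref{R2})
corresponds to a formula of M.Lehn \cite{Le}. The bilinear method is due to
R.Hirota \cite{Hi}. The proof of completeness follows the contour shift
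used for the attractive Bose gas \cite{HO,BCPS} and the support argument of
J.Rosenberg \cite{Ro}. The use of wheel conditions to reduce residues to
strings is due to A.Negu\c{t} \cite{Ne}. We prove all the identities that
we need, and quote only standard facts of analysis.

The paper is arranged in the following way. Section 2 defines the
Hamiltonian and the Feigin--Odesskii algebra. Section 3 gives the Bethe
wave functions and proves the conjecture. Section 4 proves the Plancherel
theorem and constructs the integrals of motion. Section 5 checks the
normalization directly for $M=2$.

\section{The Quantum KP Equation}

We fix real numbers $\beta\neq0$ and $\gamma$. The cubic
$u^3+12\gamma u-4\beta^2$ has exactly one positive root $c$. We write
\begin{equation}
u^3+12\gamma u-4\beta^2=(u-c)q(u),\qquad q(u)=u^2+cu+\kappa ,
\end{equation}
so that $c\kappa=4\beta^2$ and $\kappa-c^2=12\gamma$. Since $c,\kappa>0$,
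both zeros of $q$ lie in $-c<\re u<0$. We have $q(u)=q(-c-u)$.

\subsection{The Hamiltonian}

Let $\phi=\sum_{m\geq1}(a_m(y)e^{\ii mx}+a_m^\dagger(y)e^{-\ii mx})$, where
$[a_m(y),a_n^\dagger(y')]=m\delta_{mn}\delta(y-y')$.
Normal ordering of $H^{(cl)}$ gives
\begin{equation}\label{Hformal}
\int dy\Big(\sum_m\big(m^{-2}\partial_ya_m^\dagger\partial_ya_m
+\gamma m^2a_m^\dagger a_m\big)
+\beta\sum_{m,n}\big(a^\dagger_{m+n}a_ma_n+a_m^\dagger a_n^\dagger a_{m+n}\big)\Big).
\end{equation}
Up to normalization and a multiple of the total mass, this is the
Hamiltonian of \cite{KST}.

Fix $M\geq1$, and put $C_N=\{y\in{\mathbb R}^N\mid y_1<\dots<y_N\}$.
A vector $F$ of mass $M$ has components
$F_\bm(y)=\langle0|a_{m_1}(y_1)\cdots a_{m_N}(y_N)|F\rangle$, where
$y\in C_N$ and $\bm=(m_1,\dots,m_N)$ runs over the compositions of $M$.
These vectors form a Hilbert space ${\cal H}_M$ with norm
\begin{equation}
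\|F\|^2=\sum_\bm\frac1{m_1\cdots m_N}\int_{C_N}|F_\bm|^2dy .
\end{equation}
We call $F_{(1,\dots,1)}$ the top component. Let $s_i\bm$ and $\bm^{(i)}$
be obtained from $\bm$ by exchanging $m_i,m_{i+1}$ and by replacing them
with their sum, respectively. We identify the wall $y_i=y_{i+1}$ of $C_N$
with $C_{N-1}$. The matrix element of (\ref{Hformal}) is
\begin{align}
{\cal Q}(\Phi,F)=\sum_\bm\frac1{m_1\cdots m_N}\Big\{
&\sum_i\int_{C_N}\Big(\frac1{m_i}\partial_i\bar\Phi_\bm\partial_iF_\bm
+\gamma m_i^3\bar\Phi_\bm F_\bm\Big)\nonumber\\
&+\beta\sum_{i<N}m_im_{i+1}\int_{y_i=y_{i+1}}
\big(\bar\Phi_\bm F_{\bm^{(i)}}+\bar\Phi_{\bm^{(i)}}F_\bm\big)\Big\}.
\end{align}
Its domain consists of the $F$ with components in the Sobolev spaces
$H^1(C_N)$ such that
\begin{equation}\label{BC1}
F_\bm=F_{s_i\bm}\qquad\mbox{on }y_i=y_{i+1}.
\end{equation}
By the trace inequality, the wall terms have relative bound zero with
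respect to the kinetic term. So ${\cal Q}$ is closed and bounded below,
and it defines a self-adjoint operator $H$ on ${\cal H}_M$.

\subsection{Boundary Conditions}

For $F$ smooth up to the walls, consider the jump condition on $y_i=y_{i+1}$
\begin{equation}\label{BC2}
\Big(\frac{\partial_{i+1}}{m_{i+1}}-\frac{\partial_i}{m_i}\Big)F_\bm
+\Big(\frac{\partial_{i+1}}{m_i}-\frac{\partial_i}{m_{i+1}}\Big)F_{s_i\bm}
=2\beta m_im_{i+1}F_{\bm^{(i)}},
\end{equation}
and the operator
\begin{equation}
(\widehat HF)_\bm=\sum_i\Big\{\Big(\gamma m_i^3-\frac{\partial_i^2}{m_i}\Big)F_\bm
+\beta m_i\sum_{j+l=m_i}F_{(\dots,j,l,\dots)}(\dots,y_i,y_i,\dots)\Big\}.
\end{equation}
Here and below $j,l\geq1$ in such sums.

\begin{prop}\label{prop:dom}
Let $F$ satisfy (\ref{BC1}) and (\ref{BC2}), and decrease rapidly with all
its derivatives. Then $F\in{\rm Dom}\,H$ and $HF=\widehat HF$.
\end{prop}
{\it Proof.} Integrate by parts in ${\cal Q}(\Phi,F)$. The terms with
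$\bar\Phi_{\bm^{(i)}}$ give the last sum in $\widehat H$. The remaining
wall terms are
\[
\bar\Phi_\bm\big((\partial_i/m_i-\partial_{i+1}/m_{i+1})F_\bm
+\beta m_im_{i+1}F_{\bm^{(i)}}\big).
\]
Those of $\bm$ and $s_i\bm$ add up to zero, by (\ref{BC1}) for $\Phi$ and
(\ref{BC2}) for $F$. Q.E.D.

\begin{prop}\label{prop:cyclic}
Let ${\cal N}\subset{\cal H}_M$ be a closed subspace which reduces $H$.
If every vector of ${\cal N}$ has zero top component, then ${\cal N}=0$.
\end{prop}
{\it Proof.} Let $N<M$, and suppose that all components with more than $N$
particles vanish on ${\cal N}$. Every composition with $N$ parts has the
form $\bm^{(i)}$. Given $\eta\in C_c^\infty(C_N)$, choose $\Phi$ in the form
domain with only the components $\bm$ and $s_i\bm$, equal to $\eta$ on the
$i$-th wall and zero near the other walls. For
$F\in{\cal N}\cap{\rm Dom}\,H$ we have $HF\in{\cal N}$, so
${\cal Q}(\Phi,F)=\langle\Phi,HF\rangle=0$. As $\beta\neq0$, the number
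${\cal Q}(\Phi,F)$ is a nonzero multiple of $\int\bar\eta F_{\bm^{(i)}}$.
Hence $F_{\bm^{(i)}}=0$. Such $F$ are dense in ${\cal N}$, and we conclude
by descending induction on $N$. Q.E.D.

\subsection{The Feigin--Odesskii Algebra}

Put $\zeta(u)=(u-c)q(u)/u$. For symmetric entire functions $f,g$ of $m$ and
$n$ variables, define
\begin{equation}
(f*g)(v)=\sum_{\substack{I\sqcup J=\{1,\dots,m+n\}\\ |I|=m}}
f(v_I)g(v_J)\prod_{i\in I,\,j\in J}\zeta(v_j-v_i).
\end{equation}
A symmetric function cannot have a simple pole along $v_i=v_j$, so $f*g$ is
entire. The product is associative, and $[\ ,\ ]$ denotes its commutator.
Let $D_r$ be multiplication by $p_r(v)=\sum_iv_i^r$, and put $D=D_1$. Each
$D_r$ is a derivation of $*$, and $e^{yD}$ is an automorphism.

For an entire function $f$ on ${\mathbb C}^M$, not necessarily symmetric, put
\begin{equation}\label{sharp}
f^\sharp(v)=\sum_{s\in S_M}f(v_{s(1)},\dots,v_{s(M)})
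\prod_{i<j}\zeta(v_{s(j)}-v_{s(i)}).
\end{equation}
Then $f^\sharp*g^\sharp=(f\otimes g)^\sharp$. Also
$f^\sharp(-v)=\check f^\sharp(v)$, where $\check f(v)=f(-v_M,\dots,-v_1)$.

\section{Bethe Wave Functions $\Psi$}

\subsection{Explicit Formulae}

\begin{df}
Let $\tau_m=\prod_{1\leq i<j\leq m}((v_i-v_j)^2-c^2)$ and
$T(z)=\sum_{m\geq0}\tau_mz^m$. Define polynomials $b_m$ and $A_m$ in $m$
variables by
\begin{equation}
B(z)=\log T(z)=\sum_{m\geq1}b_m\frac{z^m}m,\qquad
A_m=m\Big(\frac{2\beta}\kappa\Big)^{m-1}b_m ,
\end{equation}
where the logarithm is taken with respect to $*$. For
$v\in{\mathbb C}^M$, the Bethe wave function is
\begin{equation}\label{Psi}
\Psi_\bm(y;v)=\big(e^{y_1D}A_{m_1}*\dots*e^{y_ND}A_{m_N}\big)(v),
\qquad y\in C_N .
\end{equation}
\end{df}
The $A_m$ have real coefficients and are invariant under a common
translation of the variables. The top component of $\Psi$ is
$(e^{y\cdot v})^\sharp$, which is not zero for generic $v$.

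\medskip\noindent{\bf Example.}
$A_1=1$, \ $A_2=-8\beta$, \
$A_3=36\beta^2\big(\sum_{i<j}(v_i-v_j)^2+24\gamma\big)$.

\medskip
Here are the first two of our {\bf Main Results}.

\begin{thm}\label{thm:rel}
For all $m,n\geq1$ we have
\begin{align}
[b_m,b_n]&=0,\label{R1}\\
[b_m,Db_n]&=c\,mn\,b_{m+n},\label{R2}\\
\Big(\frac{D^2}m-D_2\Big)b_m&=\gamma(m^3-m)b_m
+\frac\kappa2\sum_{j+l=m}jl\,b_j*b_l .\label{R3}
\end{align}
\end{thm}

\begin{thm}\label{thm:bethe}
For every $M$ and every $v\in{\mathbb C}^M$, the function $\Psi$ satisfies
(\ref{BC1}), (\ref{BC2}) and
\begin{equation}
\widehat H\Psi=E\Psi,\qquad E=\gamma M-p_2(v).
\end{equation}
\end{thm}

\subsection{Three Identities}

Put
\[
\omega(u)=\frac{\zeta(u)}{u^2-c^2}=1+\frac\kappa{u(u+c)},\qquad
\langle Q\rangle_M=\sum_{I\sqcup J=\{1,\dots,M\}}Q(I,J)
\prod_{i\in I,\,j\in J}\omega(v_j-v_i).
\]
The part of $T(z)*T(w)$ with $M$ variables is $\tau_M\Sigma_M(z,w)$, where
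$\Sigma_M=\langle z^{|I|}w^{|J|}\rangle_M$. We also put
\[
d_r=p_r(v_I)-p_r(v_J),\qquad
K_r=\partial_\epsilon^r(1+\epsilon)^{|I|}(1-\epsilon)^{|J|}\big|_{\epsilon=0},
\qquad \nabla=\frac{zw}{z-w}(\partial_z-\partial_w).
\]
In particular $d_0=|I|-|J|$.

\begin{prop}
For all $M\geq0$ we have
\begin{align}
\Sigma_M(z,w)&=\Sigma_M(w,z),\label{I1}\\
\big\langle z^{|I|}w^{|J|}p_1(v_J)-w^{|I|}z^{|J|}p_1(v_I)\big\rangle_M
&=c\,\nabla\Sigma_M(z,w),\label{I2}\\
\big\langle d_1^2-d_0d_2\big\rangle_M
&=\Big\langle\frac\kappa{12}(d_0^4-d_0^2)
+c^2\Big(\frac{K_4}{12}-\frac{K_2}2\Big)\Big\rangle_M .\label{I3}
\end{align}
\end{prop}
Identity (\ref{I1}) is the rational limit of the theta identity in
\cite[Section 3.3]{FKSW}.

\medskip\noindent
{\it Proof.} We use induction on $M$. In each identity the difference of
the two sides is a symmetric rational function of $v$. By symmetry it has
no pole on $v_i=v_j$. It has at most simple poles on $v_i-v_j=c$, and none
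if $M\leq1$.

{\it Residues.} Only the terms with $1\in I$ and $2\in J$ are singular on
$v_1-v_2=c$. There $\omega(v_2-v_k)=\omega(v_k-v_1)$, because
$\omega(u)=\omega(-c-u)$. So each $k\geq3$ contributes the same factor
whether it lies in $I$ or in $J$. Up to a factor independent of $Q$, the
residue of $\langle Q\rangle_M$ is therefore
\[
\big\langle Q(I\cup\{1\},J\cup\{2\})\big\rangle_{M-2},
\]
taken in the variables $v_3,\dots,v_M$.

For (\ref{I1}), both sides give $zw\Sigma_{M-2}$. For (\ref{I2}), the left
side gives $zw(c\nabla\Sigma_{M-2}-c\Sigma_{M-2})$ by induction. The right
side gives $c\nabla(zw\Sigma_{M-2})$, which is the same.

For (\ref{I3}), adjoining $1$ and $2$ changes $(d_0,d_1,d_2,K_2,K_4)$ into
\[
\big(d_0,\ d_1+c,\ d_2+c(v_1+v_2),\ K_2-2,\ K_4-12K_2\big).
\]
By induction, the residue of the difference is proportional to
\[
\big\langle 2cd_1+c^2K_2-c(v_1+v_2)d_0\big\rangle_{M-2}.
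\]
We have $\langle d_0\rangle_{M-2}=0$ by (\ref{I1}). Putting
$z=1+\epsilon$, $w=1-\epsilon$ in (\ref{I2}) and letting $\epsilon\to0$,
we get $-2\langle d_1\rangle_{M-2}=c\langle K_2\rangle_{M-2}$. So this
residue vanishes too. Hence the three differences are polynomials in $v$.

{\it Behaviour at infinity.} Replace $v$ by $\lambda v$, with distinct
$v_i$. It suffices to show that the differences tend to zero as
$\lambda\to\infty$. Put $\varepsilon_i=1$ for $i\in I$ and
$\varepsilon_i=-1$ for $i\in J$. Then
\[
\prod_{i\in I,\,j\in J}\omega(\lambda v_j-\lambda v_i)
=1+\frac\kappa{2\lambda^2}\sum_{i<j}
\frac{1-\varepsilon_i\varepsilon_j}{(v_i-v_j)^2}+O(\lambda^{-3}).
\]
In (\ref{I1}) and (\ref{I2}) we may thus replace $\omega$ by $1$. Then
$\Sigma_M=(z+w)^M$, and both sides of (\ref{I2}) are zero. In (\ref{I3}) we
have
$d_1^2-d_0d_2=-\lambda^2\sum_{i<j}\varepsilon_i\varepsilon_j(v_i-v_j)^2$.
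Summing over the signs, the left side tends to $2^M\kappa M(M-1)/4$. The
averages of $d_0^4-d_0^2$, $K_2$, $K_4$ over the signs are $3M(M-1)$, $0$,
$0$. So the right side has the same limit. Q.E.D.

\subsection{Proof of $[b_m,b_n]=0$ and $[b_m,Db_n]=cmn\,b_{m+n}$}

In this subsection and the next we omit the sign $*$. Identity (\ref{I1})
says that $[T(z),T(w)]=0$. So the $\tau_m$ generate a commutative algebra
${\cal C}$. It contains the $b_m$, which proves (\ref{R1}).

Identity (\ref{I2}) says that
\begin{equation}\label{TDT}
[T(z),DT(w)]=c\,zw\,\frac{B'(z)-B'(w)}{z-w}\,T(z)T(w).
\end{equation}
For $f,g\in{\cal C}$, the expression $[f,Dg]$ obeys the Leibniz rule in
each argument. By (\ref{TDT}) it lies in ${\cal C}$ when $f,g$ are
generators, and hence always. Therefore
$[T(z),DT(w)]=[B(z),DB(w)]\,T(z)T(w)$. Comparing with (\ref{TDT}), we get
\[
[B(z),DB(w)]=c\sum_{m,n\geq1}b_{m+n}z^mw^n .
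\]
This is (\ref{R2}). Q.E.D.

\subsection{Proof of the Relation (\ref{R3})}

All series now have the argument $z$. Put $\theta=z\partial_z$ and
$W=z^2B''=(\theta^2-\theta)B$. By (\ref{R2}),
\begin{equation}\label{BW}
[B,DB]=cW,\qquad [W,DB]=\frac c3\,\theta^2(\theta-1)(\theta-2)B .
\end{equation}
To a function $Q(I,J)$ we attach the series
\[
\{Q\}=T^{-1}\Big(\sum_Mz^M\tau_M\cdot\langle Q\rangle_M\Big)T^{-1},
\]
where the dot is the pointwise product. We compute it for each term of
(\ref{I3}).

Since $W$ commutes with $B$, we have $DT=Y_+T=TY_-$ with
$Y_\pm=DB\pm\frac c2W$. Hence
\begin{align*}
\{d_1^2\}&=T^{-1}\big(T(D^2T)-2(DT)(DT)+(D^2T)T\big)T^{-1}\\
&=DY_++Y_+^2-2Y_-Y_++Y_-^2+DY_-\\
&=2D^2B+c^2W^2+c[W,DB].
\end{align*}
Applying $D_2$ to $\theta T=(\theta B)T=T(\theta B)$ gives
\[
T(\theta D_2T)-(\theta T)(D_2T)=T(\theta D_2B)T
=(\theta D_2T)T-(D_2T)(\theta T).
\]
So $\{d_0d_2\}=2\theta D_2B$. The remaining terms lie in the commutative
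algebra ${\cal C}[[z]]$. Expanding $T(ze^\epsilon)T(ze^{-\epsilon})$ and
$T(z+z\epsilon)T(z-z\epsilon)$ in $\epsilon$, we find
\begin{align*}
\{d_0^2\}&=2\theta^2B,&\{d_0^4\}&=2\theta^4B+12(\theta^2B)^2,\\
\{K_2\}&=2W,&\{K_4\}&=2\theta(\theta-1)(\theta-2)(\theta-3)B+12W^2 .
\end{align*}
Insert these expressions and (\ref{BW}) in (\ref{I3}). The terms $c^2W^2$
cancel, and we obtain
\begin{equation}
2D^2B-2\theta D_2B=\frac{\kappa-c^2}6(\theta^4-\theta^2)B+\kappa(\theta^2B)^2 .
\end{equation}
Since $\kappa-c^2=12\gamma$, the coefficient of $z^m$ is (\ref{R3}). This
completes the proof of Theorem \ref{thm:rel}. Q.E.D.

\subsection{Proof of $\widehat H\Psi=E\Psi$}

As $c\kappa=4\beta^2$, Theorem \ref{thm:rel} gives
\begin{gather*}
[A_m,A_n]=0,\qquad
\frac1n[A_m,DA_n]+\frac1m[A_n,DA_m]=2\beta mnA_{m+n},\\
\Big(\gamma m^3-\frac{D^2}m\Big)A_m+\beta m\sum_{j+l=m}A_j*A_l
=(\gamma m-D_2)A_m .
\end{gather*}
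In (\ref{Psi}), $\partial_i$ acts as $D$ on the $i$-th factor. On the wall
$y_i=y_{i+1}$, two adjacent factors carry the same automorphism $e^{y_iD}$.
So the first two relations give (\ref{BC1}) and (\ref{BC2}). By the third,
the $i$-th summand of $\widehat H$ acts as $\gamma m_i-D_2$ on the $i$-th
factor. Since $D_2$ is a derivation, the sum over $i$ is
$\gamma M-p_2(v)$. This proves Theorem \ref{thm:bethe}. Q.E.D.

\medskip
We record one consequence. Since $b_{m+1}=[b_m,Db_1]/(cm)$, each $A_m$ is
$f^\sharp$ for some polynomial $f$. Let $\bar y\in{\mathbb R}^M$ be obtained
from $y$ by repeating each $y_i$ exactly $m_i$ times. Then there are
polynomials $P_\bm$, with $P_{(1,\dots,1)}=1$, such that
\begin{equation}\label{Psisharp}
\Psi_\bm(y;v)=\big(P_\bm(v)e^{\bar y\cdot v}\big)^\sharp .
\end{equation}

\section{Integrals of Motion ${\cal I}_r$}

\subsection{Strings and the Plancherel Theorem}

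The string of length $n$ and centre $w$ is $X=(x_1,\dots,x_n)$ with
$x_j=w+(n+1-2j)c/2$. We call $x_1$ its head. For a family
$\bX=(X_1,\dots,X_L)$ of strings of lengths $n_1,\dots,n_L$, put
\begin{gather}
Z(X,X')=\prod_{x\in X,\,x'\in X'}\zeta(x'-x),\qquad
\rho(\bX)=\frac{\prod_a\rho_{n_a}}{\prod_{a\neq b}Z(X_a,X_b)},\\
\rho_n^{-1}=n\,c^{1-n}\prod_{j=1}^{n-1}\big(q(jc)q(-jc)\big)^{n-j}>0 .
\label{rhon}
\end{gather}
The number $\rho_n^{-1}$ is the product $\prod_{i\neq j}\zeta(x_i-x_j)$ over
one string, with each of the $n-1$ factors $\zeta(c)=0$ replaced by
$\zeta'(c)$.

Let $\bn=(n_1,\dots,n_L)$ be a composition of $M$ and $k\in{\mathbb R}^L$.
We write $v(\bn,k)\in{\mathbb C}^M$ for the family of strings with lengths
$n_a$ and centres $\ii k_a$. Complex conjugation maps each such string to
its negative, as a set. Hence at $v=v(\bn,k)$ we have
\begin{equation}\label{conj}
\overline{\Psi_\bm(y;v)}=\Psi_\bm(y;-v),\qquad
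\overline{Z(X_a,X_b)}=Z(X_b,X_a).
\end{equation}

\begin{df}
Let $Z_\bn(k)=\prod_{a<b}Z(X_a,X_b)$, and let
$C_\bn^\circ=\{k\in C_L\mid Z_\bn(k)\neq0\}$. For $k\in C_\bn^\circ$ and
$g=(g_\bn)$ with $g_\bn\in C_c^\infty(C_\bn^\circ)$, put
\begin{equation}
\psi_{\bn,k}=\prod_{a=1}^L\Big(\frac{\rho_{n_a}}{2\pi}\Big)^{1/2}
\frac{\Psi(\,\cdot\,;v(\bn,k))}{Z_\bn(k)},\qquad
Ug=\sum_\bn\int_{C_L}g_\bn(k)\psi_{\bn,k}\,dk .
\end{equation}
We call $Ug$ a wave packet.
\end{df}
The set $C^\circ_\bn$ is open and has full measure in $C_L$. Our remaining
{\bf Main Results} are the following.

\begin{thm}\label{thm:unitary}
The map $U$ extends to a unitary operator from $\bigoplus_\bn L^2(C_L,dk)$
onto ${\cal H}_M$. The operator $U^{-1}HU$ is multiplication by
\begin{equation}
E(\bn,k)=\gamma M+\sum_{a=1}^L\Big(n_ak_a^2-\frac{c^2}{12}(n_a^3-n_a)\Big).
\end{equation}
In particular the spectrum of $H$ on ${\cal H}_M$ is purely absolutely
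continuous, and equals $[\gamma M-c^2(M^3-M)/12,\infty)$.
\end{thm}

\begin{thm}\label{thm:IM}
For $r\geq1$ put ${\cal I}_r=U\,p_r(-\ii v(\bn,k))\,U^{-1}$. These
operators are self-adjoint and strongly commute. The operator ${\cal I}_1$
is the momentum, and ${\cal I}_2=H-\gamma M$. The joint spectrum of
${\cal I}_1,\dots,{\cal I}_M$ on ${\cal H}_M$ is simple. On a wave packet
$F$ they act by the local formula
\begin{equation}\label{local}
({\cal I}_rF)_\bm(y)=\big(P_\bm(\partial)\,p_r(-\ii\partial)\,
F_{(1,\dots,1)}\big)(\bar y).
\end{equation}
\end{thm}

\subsection{Wave Packets}

\begin{prop}\label{prop:packet}
Wave packets lie in ${\rm Dom}\,H$, and
$e^{-\ii tH}Ug=Ue^{-\ii tE}g$. There are constants $0<\nu_\bn<\infty$ such
that $\|Ug\|^2=\sum_\bn\nu_\bn\|g_\bn\|^2$.
\end{prop}
{\it Proof.} Number the entries of $v=v(\bn,k)$ string by string, starting
each string at its head. Formula (\ref{Psi}) is a sum over the maps
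$\sigma:\{1,\dots,M\}\to\{1,\dots,N\}$ with $|\sigma^{-1}(i)|=m_i$. The term
of $\sigma$ is $c_\sigma\exp(\sum_jv_jy_{\sigma(j)})$, where
\[
c_\sigma=\prod_iA_{m_i}(v_{\sigma^{-1}(i)})
\prod_{\sigma(j)<\sigma(l)}\zeta(v_l-v_j).
\]
This coefficient is smooth for $k\in C_L$. As $\zeta(c)=0$, it vanishes
unless $\sigma$ is nondecreasing on every string. In that case
\[
\sum_jv_jy_{\sigma(j)}=\ii\sum_an_ak_a\xi_a-\frac c2\,\ell .
\]
Here $\xi_a$ is the mean of $y_{\sigma(j)}$ over the $a$-th string, and
$\ell$ is the sum of $|y_{\sigma(j)}-y_{\sigma(l)}|$ over the pairs $j<l$
lying in a common string.

So the contribution of $(\bn,\sigma)$ to $(Ue^{-\ii tE}g)_\bm$ is
$e^{-c\ell/2}u(t,\xi)$. Up to a phase, $u$ is the integral of
$\exp(\ii\sum_an_a(k_a\xi_a-tk_a^2))$ against a constant multiple of
$g_\bn c_\sigma/Z_\bn\in C_c^\infty$. Since
$|y|\leq{\rm const}\,(|\xi|+\ell)$, the contribution decreases rapidly in
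$y$ with all derivatives, locally uniformly in $t$. Proposition
\ref{prop:dom} and Theorem \ref{thm:bethe} now give the first assertion. In
particular $\|Ue^{-\ii tE}g\|$ does not depend on $t$. We compute it as
$t\to+\infty$.

Choose $\delta>0$ with $k_{a+1}-k_a\geq2\delta$ on the support of $g$. By
integration by parts in $k$, the function $u$ is $O((t+|\xi|)^{-A})$ for
every $A$, unless $\xi_{a+1}-\xi_a\geq3\delta t$ for all $a$. It is also
$O((1+|\xi|/t)^{-A})$ everywhere. So, up to $o(1)$ in $L^2$, the
contribution is supported where
\[
\ell\leq\sqrt t,\qquad \xi_{a+1}-\xi_a\geq3\delta t\quad(1\leq a<L).
\]
For large $t$ this set meets $C_N$ only if $\bm$ is a refinement of $\bn$
and $\sigma$ is the nondecreasing map. For different $\bn$ these sets are
disjoint.

For this $\sigma$, the ratio $c_\sigma/Z_\bn$ is independent of $k$, by
translation invariance of the $A_m$. Hence $\|u(t,\cdot)\|$ is a constant
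times $\|g_\bn\|$. The $\xi_a$ and the gaps $y_{i+1}-y_i$ inside the
strings are linear coordinates on ${\mathbb R}^N$, and $e^{-c\ell}$ is
integrable in these gaps. So the squared norm of the contribution tends to
$\nu_{\bm,\bn}\|g_\bn\|^2$, with a finite constant $\nu_{\bm,\bn}\geq0$.
For $\bm=(1,\dots,1)$ the constant is positive, since $\zeta(-jc)\neq0$ for
$j\geq1$. Summing over $\bm$ finishes the proof. Q.E.D.

\subsection{A Contour Integral Formula}

We call a holomorphic function {\it moderate} if it has polynomial growth
on each closed vertical strip $\{|\re v_j|\leq R\}$ in its domain. We call
it {\it rapid} if it decreases there faster than any power. By the maximum
principle, both properties survive division by a linear function, when the
quotient is holomorphic. So they pass from $f$ to $f^\sharp$.

\begin{df}
A symmetric holomorphic function $G$ satisfies the wheel condition if,
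whenever some of its variables are set equal to a string $(x_1,\dots,x_n)$,
it becomes divisible by $\prod_v\prod_{j=1}^{n-1}q(v-x_j)$. Here $v$ runs
over the other variables.
\end{df}

\begin{prop}
For entire $f$, the function $f^\sharp$ satisfies the wheel condition.
\end{prop}
{\it Proof.} Since $\zeta(c)=0$, the variables $x_1,\dots,x_n$ occur in this
order in every nonzero term of (\ref{sharp}). Suppose that exactly $p$ of
them precede $v$. Put $x_0=x_1+c$, so that $q(x_j-v)=q(v-x_{j-1})$. The term
contains
\[
\prod_{j\leq p}q(v-x_j)\prod_{j>p}q(x_j-v)
=\prod_{j=1}^pq(v-x_j)\prod_{j=p}^{n-1}q(v-x_j),
\]
which has the required factor. The denominators $v-x_j$ and $v-v'$ are
prime to that factor, because $q$ has no zero in $c{\mathbb Z}$. Q.E.D.

\medskip
For the rest of this subsection, $f$ is entire and moderate. The function
$G$ is holomorphic and moderate on $\{|\re v_j|<2Mc\}$, and satisfies the
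wheel condition. For a family $\bX$ of total length $M$ whose first string
has head $x$, put
\begin{equation}
\Theta(\bX)=f(x,\cdot)^\sharp(\bX\setminus x)
\prod_{x'\in\bX\setminus x}\zeta(x'-x)\cdot G(\bX)\rho(\bX).
\end{equation}
In a nonzero term of $f^\sharp(\bX)$ the first variable is a head. Hence
\begin{equation}\label{sumTheta}
f^\sharp(\bX)G(\bX)\rho(\bX)=\sum_{a=1}^L\Theta(X_a,\bX\setminus X_a).
\end{equation}

\begin{prop}\label{prop:Theta}
As a function of the centres $w_a$, the function $\Theta$ is holomorphic
and of polynomial growth near the set
\[
0\leq\re w_1\leq c/2,\qquad \re w_2=\dots=\re w_L=0 .
\]
It decreases rapidly there if $f$ or $G$ is rapid.
\end{prop}
{\it Proof.} The denominator of $\Theta$ is a product of linear factors,
each depending on the difference of two centres. It suffices to show that
the factors vanishing somewhere on the given set cancel.

Let $X,X'$ be two strings of lengths $m,n$ and centres $w,w'$, and put
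$u=w-w'$. The even polynomial $\tilde q(u)=q(u-c/2)$ has its zeros in
$|\re u|<c/2$. Write
$\Pi_{m,n}(u)=\prod_{x\in X,x'\in X'}\tilde q(x-x')$. Let $\Pi$ be
$\Pi_{m-1,n}$ if $m\geq n$, and $\Pi_{m,n-1}$ if $m\leq n$. The two
expressions agree for $m=n$. By telescoping,
\begin{gather}
Z(X,X')Z(X',X)=\frac{u^2-(m+n)^2c^2/4}{u^2-(m-n)^2c^2/4}\,\Pi(u)^2R(u),
\label{ZZ}\\
R(u)=\prod_{j=1}^{\min(m,n)}\tilde q(u+e_jc)\,\tilde q(u-e_jc),\qquad
e_j=\frac{|m-n|-1}2+j .\nonumber
\end{gather}
The numerator of the fraction has no zero in $|\re u|\leq c/2$. The
polynomial $R$ has none in $|\re u|\leq|m-n|c/2$. The wheel condition,
applied to $X$ and to $X'$, says that $G$ is divisible by $\Pi_{m-1,n}$ and
by $\Pi_{m,n-1}$. So $G$ is divisible by $\Pi$.

Suppose that neither string is the first one. Then $\re u=0$, and
$f(x,\cdot)^\sharp$ supplies the second factor $\Pi$. So no pole occurs.

Now let $X$ be the first string, so that $0\leq\re u\leq c/2$. We have
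\[
\prod_{j=1}^n\zeta(x_j'-x)=\frac{x_n'-x-c}{x_1'-x}\prod_{j=1}^nq(x'_j-x).
\]
The factor $x-x_1'=u+(m-n)c/2$ is cancelled by the denominator in
(\ref{ZZ}). Put $\Lambda=f(x,\cdot)^\sharp\prod_jq(x_j'-x)$. The wheel
condition for the string $X\setminus x$ shows that $\Pi_{m-1,n}$ divides
$\Lambda$. We also have
\[
\prod_{j=1}^nq(x_j'-x)=q(x_1'-x)\prod_{j=1}^{n-1}q(x-x_j').
\]
So the wheel condition for $X'$ shows that $q(x_1'-x)\Pi_{m,n-1}$ divides
$\Lambda$. In all cases $\Pi^2$ cancels. If $m\neq n$, then $R$ has no zero
in our range of $u$. If $m=n$, the only factor of $R$ that can vanish there
is $\tilde q(u-c/2)$. It equals $q(x_1'-x)$, and so it cancels as well.
Q.E.D.

\medskip
For a symmetric function $\Phi$ of $v$, put
\begin{align}
\mu(\Phi)&=\sum_\bn\int_{C_L}(\Phi\rho)(v(\bn,k))\frac{dk}{(2\pi)^L}\nonumber\\
&=\sum_\bn\frac1{L!}\int_{{\mathbb R}^L}(\Phi\rho)(v(\bn,k))\frac{dk}{(2\pi)^L}.
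\end{align}
This functional is invariant under $v\mapsto-v$.

\begin{prop}\label{prop:contour}
Suppose that $f$ or $G$ is rapid, and put $\alpha_j=(2M-2j+1)c$. Then
\begin{equation}\label{contour}
\int_{\re v_j=\alpha_j}\frac{f(v)G(v)}{\prod_{i<j}\zeta(v_i-v_j)}
\prod_{j=1}^M\frac{dv_j}{2\pi\ii}=\mu(f^\sharp G).
\end{equation}
\end{prop}
{\it Proof.} We use induction on $M$, the case $M=0$ being trivial. Fix
$v_1$ with $\re v_1=\alpha_1$. The function
$G/\prod_{j\geq2}\zeta(v_1-v_j)$ of $v_2,\dots,v_M$ satisfies our
hypotheses for $M-1$. So the left side of (\ref{contour}) equals
\[
\sum_\bn\frac1{L!}\int_{{\mathbb R}^L}\frac{dk}{(2\pi)^L}
\int_{\re v_1=\alpha_1}\frac{dv_1}{2\pi\ii}\,\Theta\big((v_1),v(\bn,k)\big).
\]
Here $\bn$ runs over the compositions of $M-1$, and $(v_1)$ is a string of
length one. The interchange of integrals is allowed by (\ref{sumTheta}) and
Proposition \ref{prop:Theta} for $M-1$, with $v_1$ as a parameter.

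For generic $k$, move $v_1$ to the imaginary axis. A string
$(x_1,\dots,x_n)$ of $v(\bn,k)$ contributes the factor
\[
\prod_j\frac1{\zeta(v_1-x_j)}=\frac{v_1-x_n}{v_1-x_1-c}\prod_{j=1}^n\frac1{q(v_1-x_j)} .
\]
The factors $q$ with $j<n$ are cancelled by $G$. The zeros of $q(v_1-x_n)$
have negative real part. So we cross only the simple pole $v_1=x_1+c$. By
the description of $\rho_n$ after (\ref{rhon}), the residue is the value of
$\Theta$ on the family with first string $(x_1+c,x_1,\dots,x_n)$. The
centre of this string has real part $c/2$. By Proposition \ref{prop:Theta}
each resulting term is integrable in $k$, and we may move this centre to
the imaginary axis.

We arrive at
$\sum_\bn\frac1{(L-1)!}\int_{{\mathbb R}^L}\Theta(v(\bn,k))\,dk/(2\pi)^L$,
where $\bn$ now runs over the compositions of $M$. The terms with $n_1=1$
come from the shifted integral, and the others from the residues. By
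(\ref{sumTheta}) this sum is $\mu(f^\sharp G)$. Q.E.D.

\subsection{Proof of $UU^*=1$ and $U^*U=1$}

By Proposition \ref{prop:packet}, $U$ extends to a bounded injective
operator which intertwines $e^{-\ii tE}$ with $e^{-\ii tH}$.

\begin{prop}\label{prop:inv}
Regard $\eta\in C_c^\infty(C_M)$ as a vector with only a top component.
Then $UU^*\eta=\eta$.
\end{prop}
{\it Proof.} The function $f(v)=\int\eta(Y)e^{Y\cdot v}dY$ is entire and
rapid. We have $(U^*\eta)_\bn(k)=\langle\psi_{\bn,k},\eta\rangle$. Apply
(\ref{sumTheta}) and Proposition \ref{prop:Theta} to the squared moduli of
this function and of $(\psi_{\bn,k})_\bm(y)$, using (\ref{Psisharp}) and
(\ref{conj}). We find that the first decreases rapidly in $k$, and that the
second grows at most polynomially. Cut $U^*\eta$ off to compact subsets of
$C_\bn^\circ$ and use dominated convergence. This shows that
$(UU^*\eta)_\bm(y)$ is given almost everywhere by
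\[
K=\mu\big(f^\sharp(-v)\Psi_\bm(y;v)\big)=\mu\big(f^\sharp(v)\Psi_\bm(y;-v)\big).
\]
Fix $\bm$ and $y\in C_N$. Proposition \ref{prop:contour} gives two formulae,
\begin{align}
K&=\int_{\re v_j=\alpha_j}
\frac{P_\bm(v)e^{\bar y\cdot v}f^\sharp(-v)}{\prod_{i<j}\zeta(v_i-v_j)}
\prod_j\frac{dv_j}{2\pi\ii},\label{KA}\\
K&=\int_{\re v_j=\alpha_j}
\frac{f(v)\Psi_\bm(y;-v)}{\prod_{i<j}\zeta(v_i-v_j)}
\prod_j\frac{dv_j}{2\pi\ii}.\label{KB}
\end{align}
Expand $f^\sharp(-v)$ and $\Psi_\bm(y;-v)$ as sums over $S_M$, by
(\ref{sharp}) and (\ref{Psisharp}). In each term the ratio of the factors
$\zeta$ is holomorphic and bounded for $\re(v_j-v_{j+1})\geq2c$. So for any
$l\leq M$ we may add $\lambda$ to $\re v_1,\dots,\re v_l$ and let
$\lambda\to+\infty$. For every $A$ we have the Paley--Wiener bound
\[
|f(v)|\leq C_A(1+|v|)^{-A}\max_{Y\in{\rm supp}\,\eta}e^{Y\cdot\re v}.
\]
Put $\pi_l(Y)=Y_1+\dots+Y_l$. If $Y$ is nondecreasing, then
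$\pi_l(sY)\geq\pi_l(Y)$ for every permutation $s$. Hence (\ref{KA})
vanishes if $\pi_l>\pi_l(\bar y)$ on ${\rm supp}\,\eta$, and (\ref{KB})
vanishes if $\pi_l<\pi_l(\bar y)$ on ${\rm supp}\,\eta$. By a partition of
unity, $K=0$ whenever $\bar y\notin{\rm supp}\,\eta$.

If $\bm\neq(1,\dots,1)$, then $\bar y\notin C_M$, so $K=0$. If
$\bm=(1,\dots,1)$, we may assume that $\eta$ is supported very near $y$. For
$s\neq1$ there is an $l$ with $\pi_l(sy)>\pi_l(y)$. So the term of $s$ in
(\ref{KB}) vanishes, by the same shift. The term $s=1$ is
$\int f(v)e^{-y\cdot v}\prod_jdv_j/(2\pi\ii)=\eta(y)$. Q.E.D.

\medskip\noindent
{\it Proof of Theorem \ref{thm:unitary}.}
The bounded self-adjoint operator $1-UU^*$ commutes with $e^{-\ii tH}$. So
the closure ${\cal N}$ of its range reduces $H$. By Proposition
\ref{prop:inv}, every vector of ${\cal N}$ has zero top component.
Proposition \ref{prop:cyclic} gives ${\cal N}=0$, that is, $UU^*=1$. Since
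$U$ is also injective, it is unitary. Finally,
$\gamma M-p_2(v(\bn,k))=E(\bn,k)$. Q.E.D.

\subsection{Proof of $[{\cal I}_r,{\cal I}_s]=0$}

The set of entries of $-\ii v(\bn,k)$ is stable under complex conjugation,
so its power sums are real. By Theorem \ref{thm:unitary}, the ${\cal I}_r$
are self-adjoint and strongly commute. The cases $r=1,2$ follow from
$\sum_i\partial_i\Psi=p_1(v)\Psi$ and from the formula for $E$.

The values of $p_1,\dots,p_M$ determine $v(\bn,k)$ as a set. This set
determines $(\bn,k)$, because the $k_a$ are distinct and ordered. So the
joint spectrum is simple.

By (\ref{Psisharp}) we have
$\Psi_\bm(y;v)=(P_\bm(\partial)\Psi_{(1,\dots,1)})(\bar y;v)$. Also
$p_r(\partial)$ acts on $\Psi_{(1,\dots,1)}$ as $p_r(v)$. These two facts
give (\ref{local}), and Theorem \ref{thm:IM} is proved. Q.E.D.

\section{Specialization to $M=2$}

Theorem \ref{thm:unitary} implies that every $\nu_\bn$ in Proposition
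\ref{prop:packet} equals $1$. Thus (\ref{rhon}) evaluates the norm of the
bound state of mass $n$. We check this directly for $n=2$.

At $v=(\ii k+c/2,\ \ii k-c/2)$ we have $\zeta(v_2-v_1)=2\kappa$, and so
\[
\Psi_{(1,1)}=2\kappa\,e^{\ii k(y_1+y_2)}e^{-c(y_2-y_1)/2},\qquad
\Psi_{(2)}=-8\beta\,e^{2\ii ky}.
\]
The jump condition (\ref{BC2}) reads $-4c\kappa=-16\beta^2$, which holds.
For $g\in C_c^\infty({\mathbb R})$, the Fourier transform in the centre of
mass gives
\[
\Big\|\int g(k)\Psi\,\frac{dk}{\sqrt{2\pi}}\Big\|^2
=\frac12\Big(\frac{4\kappa^2}c+32\beta^2\Big)\|g\|^2
=\frac{2\kappa(\kappa+2c^2)}c\,\|g\|^2 .
\]
The constant equals $2q(c)q(-c)/c=\rho_2^{-1}$, in agreement with
(\ref{rhon}).

\end{document}
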